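\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\eps{\varepsilon}
\def\Q{\mathbf{Q}}
\def\N{\mathbf{N}}
\def\E{\mathbf{E}}
\def\F{\mathbf{F}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp gaps in the set of commuting probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard showed that the commuting probability $\Pr(G)$ of a finite group is close to an Egyptian fraction of bounded complexity. We strengthen this by bounding the denominator of the approximating fraction, with an explicit bound of optimal form. We also find how closely a rational can be approached from below: if $b$ is large and $\Pr(G)<a/b\leq 1$ then $\Pr(G)\leq \frac ab\bigl(1-(b+1)^{-(b+1)/a}\bigr)$, and equality can hold precisely when $b+1$ is a power of $4$ and $a$ is a power of $2$. Membership in the set of commuting probabilities turns out to be decidable. Finally, we remove the error term from Eberhard's theorem at the price of allowing signs.
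\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How close can the commuting probability
\[
\Pr(G)=\frac{|\{(g,h)\in G^2: gh=hg\}|}{|G|^2}
\]
of a finite group come to a given number from below? The largest value below $1$ is $5/8$~\cite{gustafson}, and the largest value below $1/2$ is $7/16$~\cite{rusin}. Joseph~\cite{joseph} conjectured that there is a gap of this kind below every positive number. In fact he proposed three properties of the set $\cP$ of all commuting probabilities:
\begin{enumerate}
\item[J1.] its limit points are rational;
\item[J2.] it contains no strictly increasing sequence;
\item[J3.] it contains its nonzero limit points.
\end{enumerate}

Hegarty~\cite{hegarty} proved J1 and J2 above $2/9$, and Eberhard~\cite{eberhard} deduced them in general from the following theorem. Here $\cE(q)$, the \emph{Egyptian complexity} of $q$, is the least number of unit fractions with sum $q$.

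\begin{theorem}[Eberhard]\label{thm:eberhard}
Given a decreasing function $\eta:\N\to(0,1)$, there is an $M$ such that each $p\in\cP$ satisfies $0\leq p-q\leq\eta(\cE(q))$ for some $q$ with $\cE(q)\leq M$.
\end{theorem}

Browning~\cite{browning} then proved J3, and showed that $(\cP,>)$ has order type $\omega^\omega$. Neither paper estimates the gaps. Browning argues by passing to subsequences. Eberhard obtains $M$ by iterating a function derived from theorems of Baer and Hall, the number of iterations being supplied by a theorem of Neumann~\cite{neumann}.

Our main theorem replaces Egyptian complexity by the denominator and gives an explicit bound. Put
\[
D(G)=|G:Z(G)|\,|G'|,
\]
and write $F^m$ for the $m$-fold iterate of a function $F$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\eta:[1,\infty)\to(0,1]$ be decreasing with $\eta(t)\leq 1/t$, let $F(t)=Ct/\eta(t)$, and let $m\geq0$ be an integer. If $\Pr(G)\geq 2^{-m}$ then there are a section $S$ of $G$ and a positive integer $k$ such that, with $q=\Pr(S)/k$ and $d=kD(S)$, the number $dq$ is an integer and
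\[
d\leq F^m(C2^m),\qquad 0\leq \Pr(G)-q\leq\eta(d).
\]
\end{theorem}

Since $\cE(q)\leq d$, Theorem~\ref{thm:eberhard} follows with an explicit $M$: use the function $\min(\eta(\lceil t\rceil),1/t)$ and take $m=\lceil\log_2(1/\eta(1))\rceil$, smaller probabilities being approximated by $0$. The number of iterations is optimal, in that for no $m\geq1$ can $F^m$ be replaced by $F^{m-1}$.

\begin{corollary}\label{cor:decide}
There is an algorithm which decides whether a given rational number belongs to $\cP$.
\end{corollary}

For the gaps themselves the method gives an exact inequality. The fraction $a/b$ below need not be in lowest terms.

\begin{theorem}\label{thm:gap}
There is an absolute constant $b_0$ such that, for all integers $b\geq b_0$ and $1\leq a\leq b$, every finite group with $\Pr(G)<a/b$ satisfies
\[
\Pr(G)\leq\frac ab\left(1-(b+1)^{-(b+1)/a}\right).
\]
Some group attains equality if and only if $b+1$ is a power of $4$ and $a$ is a power of $2$ \textup{(}possibly $a=1$\textup{)}.
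\end{theorem}

\begin{corollary}\label{cor:gap}
For all integers $1\leq a\leq b$, if $\Pr(G)<a/b$ then $\Pr(G)\leq a/b-(8b_0b)^{-b/a}$.
\end{corollary}

It is also natural to ask whether Theorem~\ref{thm:eberhard} needs an error term at all. Hegarty~\cite[Lemma 3.1]{hegarty} showed that it does not for groups with an abelian normal subgroup of bounded index, and Eberhard~\cite[Section 3]{eberhard} showed the same for groups with $|G'|$ bounded. In both cases the denominators divide a power of $|G|$. For such denominators we can settle the general case.

\begin{theorem}\label{thm:signed}
If $\Pr(G)\geq\eps>0$ then $\Pr(G)$ is a sum of $O_\eps(1)$ terms $\pm1/n$, where each $n$ divides a power of $|G|$. For $\eps=1/32$ this is false if minus signs are forbidden.
\end{theorem}

Two questions are left open. We do not know whether Theorem~\ref{thm:gap} holds with $b_0=1$. Nor do we know whether $\cE(\Pr(G))$, in which the denominators are unrestricted, is bounded when $\Pr(G)$ is bounded below.

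The proofs compare $\Pr(G)$ with $\Pr(H)/|G:H|^2$ for a subgroup $H$, and with $\Pr(G/N)/|N|$ for a normal subgroup $N$. The first comparison is used by Eberhard, and both are used by Browning. The new point, proved in Section~\ref{sec:scales}, is that $H$ or $N$ can be chosen so that one parameter controls both the error and the change in the denominator, with no loss depending on $\Pr(G)$. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorem~\ref{thm:gap} and the optimality of Theorem~\ref{thm:main} in Section~\ref{sec:gap}, and Theorem~\ref{thm:signed} in Section~\ref{sec:signed}.

\section{Removing one scale at a time}\label{sec:scales}

All groups are finite, logarithms are to base $2$, and implied constants are absolute unless indicated. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $g^G$ is the conjugacy class of $g$. Recall that $\Pr(G)=|\Irr(G)|/|G|$. We often use the fact that a chain of subgroups between $H$ and $G$ has at most $\log|G:H|$ strict inclusions. We also need a weak form of a theorem of Wiegold~\cite{wiegold}:
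\begin{equation}\label{wiegold}
\text{if } |G:Z(G)|\leq n \text{ then } |G'|\leq n^{\log n}.
\end{equation}

\begin{lemma}\label{lem:denominator}
The number $D(G)\Pr(G)$ is an integer.
\end{lemma}
\begin{proof}
Let $Z=Z(G)$. The linear characters act on $\Irr(G)$ by multiplication. If $\lambda\chi=\chi$ then $\lambda$ is trivial on $Z$, because $\chi$ has no zeros there. Every orbit therefore has size divisible by $|G'Z:G'|=|Z:Z\cap G'|$. Hence $|G:Z|\,|Z\cap G'|\Pr(G)$ is an integer.
\end{proof}

Define the \emph{scale} $R(G)$ to be the least positive integer $R$ such that
\begin{enumerate}
\item[(a)] $G$ is generated by the elements with $|g^G|\leq R$, and
\item[(b)] the characters $\chi\in\Irr(G)$ with $\chi(1)^2\leq R$ have trivial common kernel.
\end{enumerate}
Thus $R(G)=1$ exactly when $G$ is abelian. Note that (a) is inherited by quotients and (b) by subgroups.

\begin{proposition}\label{prop:step}
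Let $G$ be nonabelian and $R=R(G)$. There are a group $S$ and an integer $k\geq2$ such that $R(S)\leq R$,
\begin{gather}
0\leq\Pr(G)-\Pr(S)/k\leq 2/R,\label{steperror}\\
D(G)\leq 2^{2\log^3k}R^{\lfloor\log k\rfloor}D(S),\label{stepD}
\end{gather}
and one of the following holds:
\begin{enumerate}
\item[(i)] $S$ is a normal subgroup of $G$ and $k=|G:S|^2$;
\item[(ii)] $S=G/N$ with $N\leq G'$ and $k=|N|$, and every $\chi\in\Irr(G)$ whose kernel does not contain $N$ has $\chi(1)^2\geq R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that (a) fails for $R-1$. As in Neumann's argument~\cite{neumann}, let $S$ be generated by the elements with $|g^G|<R$. This is a proper normal subgroup, and $R(S)\leq R$. Put $n=|G:S|$ and $k=n^2$. An element outside $S$ commutes with a proportion at most $1/R$ of $G$, which gives \eqref{steperror}.

Choose $g_1,\dots,g_s$ with $s\leq\log n$ and $|g_i^G|\leq R$ which generate $G$ together with $S$. An element of $Z(S)$ commuting with each $g_i$ is central in $G$, so
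\[
|G:Z(G)|\leq nR^s|S:Z(S)|.
\]
On the abelian group $A=S/S'$ the map $y\mapsto[y,g_i]$ is an endomorphism whose image has order at most $R$. The product $B$ of these images is normal in $G/S'$, and $A/B$ is a central subgroup of index $n$ in $(G/S')/B$. So \eqref{wiegold} gives
\[
|G'|\leq n^{\log n}R^s|S'|.
\]
Since $2s\leq\lfloor\log k\rfloor$, the product of these two bounds gives \eqref{stepD}.

Now suppose that (b) fails for $R-1$. Let $N$ be the common kernel of the irreducible characters with $\chi(1)^2<R$, so that $1<N\leq G'$. Put $S=G/N$ and $k=|N|$. Then (ii) holds and $R(S)\leq R$. The difference in \eqref{steperror} is $1/|G|$ times the number of irreducible characters whose kernel does not contain $N$. It is at most $1/R$, because $\sum\chi(1)^2=|G|$.

For \eqref{stepD}, define $W$ by $W/N=Z(G/N)$, and let $E=C_G(N)$. Fix $w\in W$. The map $y\mapsto[w,y]$ is a homomorphism from $E$ to the abelian group $N\cap E$. Its image $[w,E]$ is unchanged if $w$ is multiplied by an element of $N$, and $w^G\subset wN$, so $[w,E]$ is normal in $G$. Let $\rho$ be an irreducible representation with character $\chi$. Averaging the identity $\chi(w)=\chi(w[w,y])$ over $y\in E$ gives $\chi(w)=\tr(\rho(w)P)$, where $P$ is the projection onto the vectors fixed by $[w,E]$. By normality $P=0$ unless $[w,E]\leq\ker\chi$. Thus the restriction of $\chi$ to $W$ is supported on the subgroup
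\[
Y_\chi=\{w\in W:[w,E]\leq\ker\chi\},
\]
and so
\[
1\leq\E_{w\in W}|\chi(w)|^2\leq\chi(1)^2/|W:Y_\chi|.
\]
By (b) there are at most $\lfloor\log k\rfloor$ irreducible characters with $\chi(1)^2\leq R$ whose common kernel meets $N$ trivially. The corresponding subgroups $Y_\chi$ intersect in $Y=C_W(E)$, so $|W:Y|\leq R^{\lfloor\log k\rfloor}$.

Finally $|G:E|\leq|\operatorname{Aut}N|\leq k^{\log k}$, so $G$ is generated by $E$ and at most $\log^2k$ further elements $g$. Each of these has $g^Y\subset gN$, whence $|Y:Z(G)|\leq k^{\log^2k}$. Since $|G:W|=|S:Z(S)|$ and $|G'|=k|S'|$, we obtain \eqref{stepD}.
\end{proof}

The error in \eqref{steperror} is useful only while the scale is large. The next proposition deals with small scales. Its first step adapts Lampert's argument for trilinear forms~\cite[Section 2]{lampert}, which he credits in part to Moshkovitz and Zhu.

\begin{proposition}\label{prop:base}
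Let $T\geq n\geq2$. If $\Pr(G)\geq1/n$ and $R(G)\leq T$ then
\[
\log D(G)=O(\log^2n\log^2T).
\]
\end{proposition}
\begin{proof}
Let $(g,y)$ be a uniformly random commuting pair. Both $|g^G|$ and $|y^G|$ have mean $1/\Pr(G)\leq n$, so $\E(\log|g^G|+\log|y^G|)\leq2\log n$ by Jensen's inequality. Given $g$, the element $y$ is uniform in $C_G(g)$. Hence some centraliser $H=C_G(g)$ satisfies
\begin{equation}\label{centraliser}
|G:H|\leq n^2,\qquad\E_{y\in H}\log|y^H|\leq2\log n.
\end{equation}
Averaging the inequality $\log|h^H|\leq\log|y^H|+\log|(y^{-1}h)^H|$ over $y$ shows that $|h^H|\leq n^4$ for every $h\in H$.

We next find a few small representations which detect $Z(H)$. Start with $N_0=H$. Given $N_j$, define $Z_j$ by $Z_j/N_j=Z(H/N_j)$. If $[Z_j,H]\neq1$, use (b) to choose $\chi_{j+1}\in\Irr(H)$ with $\chi_{j+1}(1)^2\leq T$ whose kernel does not contain $[Z_j,H]$, and put $N_{j+1}=N_j\cap\ker\chi_{j+1}$. The elements of $H$ which centralise $Z_j$ modulo $N_{j+1}$ form a proper subgroup. For $y$ outside it, the centraliser of $y$ modulo $N_{j+1}$ is strictly smaller than its centraliser modulo $N_j$. So the average of the logarithm of the class size of $y$ rises by at least $1/2$ on passing from $H/N_j$ to $H/N_{j+1}$. By \eqref{centraliser} the process stops after $s\leq4\log n$ steps. At that point any element acting as a scalar in each of the $s$ chosen representations lies in $Z_s=Z(H)$.

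Let $V$ be the direct sum of the spaces of trace-zero endomorphisms of these representations. Then $\dim V\leq sT\leq4T^2$, and $H$ acts unitarily on $V$ with no nonzero fixed vector. Let $U\leq V$ be a subspace, with orthogonal projection $P$. The subspace of $U$ fixed by $y\in H$ has dimension at most
\[
\|\tfrac12(1+y)P\|_{\mathrm{HS}}^2=\tfrac12\dim U+\tfrac12\operatorname{Re}\tr(yP),
\]
and this has mean $\frac12\dim U$. By repeated halving we find $t=O(\log T)$ elements of $H$ with no common nonzero fixed vector in $V$. Anything in $H$ commuting with these acts as a scalar in each chosen representation. Thus $|H:Z(H)|\leq n^{4t}$.

By (a), $G$ is generated by $H$ and at most $2\log n$ elements with class size at most $T$. Therefore $|G:Z(G)|\leq n^{2+4t}T^{2\log n}$, and \eqref{wiegold} completes the proof.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $p=\Pr(G)$. Starting from $G_0=G$, obtain $G_{i+1}$ and $k_i$ from $G_i$ by Proposition~\ref{prop:step}, and write
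\[
K_i=k_0\cdots k_{i-1},\quad R_i=R(G_i),\quad D_i=D(G_i),\quad q_i=\Pr(G_i)/K_i.
\]
Stop at the first index $r$ for which $G_r$ is abelian or $R_r\leq800/(K_rp)^2$. We call $G_0,\dots,G_r$ the \emph{chain} of $G$. We have $q_0=p$, $R_0\geq\dots\geq R_r$, and
\begin{equation}\label{chainerror}
0\leq q_i-q_{i+1}\leq\frac{2}{K_iR_i}\qquad(0\leq i<r).
\end{equation}

\begin{lemma}\label{lem:chain}
We have $q_r\geq0.99p$ and $\log D_r=O(\log^4(2/\Pr(G_r)))$.
\end{lemma}
\begin{proof}
Suppose that $i<r$ and $q_i\geq0.99p$. Then $K_ip\leq\Pr(G_i)/0.99\leq2$, so by \eqref{chainerror} and the stopping rule
\[
p-q_{i+1}\leq\sum_{j\leq i}\frac{K_jp^2}{400}\leq\frac{K_ip^2}{200}\leq\frac p{100}.
\]
The first claim follows by induction. Since $\Pr(G_r)\leq K_rp$, we have $R_r\leq800/\Pr(G_r)^2$. Now apply Proposition~\ref{prop:base} with $n=2/\Pr(G_r)$ and $T=200n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
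The function $F$ is increasing and $F(t)\geq Ct^2$. By induction,
\begin{equation}\label{iterate}
F^n(t)\geq C^{2^n-1}\,t\,\eta(t)^{-n}\qquad(n\geq0,\ t\geq1).
\end{equation}
Put $d_i=K_iD_i$, so that $d_iq_i$ is an integer by Lemma~\ref{lem:denominator}. Let $j\leq r$ be the largest index with $p-q_j\leq\eta(d_j)$; there is one, since $q_0=p$. We take $S=G_j$ and $k=K_j$, and it remains to bound $d_j$.

For $j<i\leq r$, summing \eqref{chainerror} gives $\eta(d_i)<p-q_i\leq4/R_{i-1}$. With $n=\lfloor\log k_{i-1}\rfloor\geq1$, it follows from \eqref{stepD} and \eqref{iterate} that
\[
d_{i-1}\leq2^{2(n+1)^3}\bigl(4/\eta(d_i)\bigr)^nd_i\leq F^n(d_i),
\]
provided $C$ is large enough. Hence $d_j\leq F^\sigma(d_r)$, where $\sigma=\sum_{i<r}\lfloor\log k_i\rfloor$.

By Lemma~\ref{lem:chain},
\[
2^\sigma\leq K_r\leq2^m\Pr(G_r)/0.99.
\]
So $\tau=m-\sigma$ is nonnegative, $K_r\leq2^{m+1}$, and $2/\Pr(G_r)\leq2^{\tau+2}$. The same lemma now gives $\log D_r=O((\tau+2)^4)$. For large enough $C$ we deduce from \eqref{iterate} that
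\[
d_r\leq C^{2^\tau}2^m\leq F^\tau(C2^m).
\]
Therefore $d_j\leq F^{\sigma+\tau}(C2^m)=F^m(C2^m)$.
\end{proof}

The approximant $q$ itself belongs to $\cP$. Indeed $\cP$ is closed under multiplication, by taking direct products, and it contains $1/k$ for every $k$ by a result of Castelaz~\cite[Corollary 5.3.3]{castelaz}.

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
Given $a/b\in(0,1]$, choose $m$ with $2^{-m}\leq a/b$. Let $\eta(t)=1/(2bt)$ and $M=F^m(C2^m)$. If $a/b\in\cP$ then the fraction $q$ supplied by Theorem~\ref{thm:main} differs from $a/b$ by less than $1/(bd)$, and so equals it. Thus $a/b\in\cP$ if and only if $a/b=\Pr(S)/k$ for some $S$ and $k$ with $kD(S)\leq M$. Every finite group is isoclinic to a finite group whose centre lies in its derived subgroup~\cite{hall}, and isoclinism preserves both $D$ and $\Pr$~\cite{lescot}. We may therefore assume that $|S|\leq D(S)\leq M$, which leaves a finite search.
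\end{proof}

\section{The gap below a rational}\label{sec:gap}

Until the end of the proof of Theorem~\ref{thm:gap}, let $b$ be sufficiently large, let $1\leq a\leq b$ and $x=a/b$, and suppose that $p=\Pr(G)$ satisfies
\begin{equation}\label{hyp}
0<1-p/x\leq(b+1)^{-(b+1)/a}.
\end{equation}
We must show that equality holds on the right. In terms of the chain of $G$, put
\[
x_i=K_ix,\qquad u_i=1-q_i/x=1-\Pr(G_i)/x_i,\qquad L_i=\log(bD_i).
\]
Then $0<u_0\leq\dots\leq u_r$. By \eqref{chainerror} and Lemma~\ref{lem:denominator},
\begin{equation}\label{ufacts}
u_{i+1}-u_i\leq\frac2{x_iR_i},\qquad u_i\geq\frac1{x_ibD_i}.
\end{equation}
By \eqref{hyp} we have $u_0\leq1/b\leq1/100$. Lemma~\ref{lem:chain} therefore gives
\begin{equation}\label{bottom}
\Pr(G_r)<x_r\leq1.03\Pr(G_r),\qquad x_rL_r\leq x_r\log b+O(1),
\end{equation}
where we have used the boundedness of $y\log^4(2/y)$ on $(0,1]$.

We first show that \eqref{hyp} forces the chain to have a very special shape.

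\begin{lemma}\label{lem:shape}
The group $G_r$ is abelian, $r\geq1$, and $k_i=2$ for all $i<r$. Moreover $R_{r-t}\geq b^{2^t/3}$ for $1\leq t\leq r$.
\end{lemma}
\begin{proof}
We claim that if $u_j\geq2u_0$ then there is an $l<j$ such that, with $\kappa=K_j/K_l$,
\begin{equation}\label{move}
x_lL_l\leq\frac{1+\lfloor\log\kappa\rfloor}{\kappa}\,x_jL_j+O(x_j).
\end{equation}
Indeed $\sum_{l<j}(u_{l+1}-u_l)\geq u_j/2$ and $\sum_{l<j}x_l\leq x_j$, so some $l<j$ has $u_{l+1}-u_l\geq u_jx_l/(2x_j)$. By \eqref{ufacts} this implies $R_l\leq4\kappa^2bD_j$. The same bound holds for $R_{l+1},\dots,R_{j-1}$, by monotonicity. Applying \eqref{stepD} to each step from $l$ to $j$, we get
\[
L_l\leq L_j+\lfloor\log\kappa\rfloor(L_j+2+2\log\kappa)+2\log^3\kappa.
\]
Multiplying by $x_l=x_j/\kappa$ proves the claim.

Start at $j=r$, and move from $j$ to $l$ in this way until reaching an index $z$ with $u_z<2u_0$. The multiplier $(1+\lfloor\log\kappa\rfloor)/\kappa$ in \eqref{move} equals $1$ if $\kappa=2$, and is at most $3/4$ otherwise. The error terms have sum $O(1)$, because $x_j$ at least halves at each move. So if $\mu$ is the product of the multipliers, \eqref{bottom} gives
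\[
x_zL_z\leq\mu x_r\log b+O(1).
\]
On the other hand $\log(1/u_0)\leq L_z+2$ by \eqref{ufacts}, while $x\log(1/u_0)\geq\log b$ by \eqref{hyp}. Hence
\begin{equation}\label{squeeze}
\log b\leq\frac{x_zL_z}{K_z}+2\leq\frac{\mu x_r}{K_z}\log b+O(1).
\end{equation}
As $b$ is large, $\mu x_r/K_z>0.9$. In view of \eqref{bottom} this forces $z=0$, $\mu=1$ and $\Pr(G_r)>5/8$. Thus $G_r$ is abelian, and $r\geq1$ because $p<1$. Every move has $\kappa=2$, so it goes from $j$ to $j-1$, and all $k_i$ equal $2$.

Now \eqref{move} reads $x_{j-1}L_{j-1}\leq x_jL_j+O(x_j)$ for $1\leq j\leq r$. Together with \eqref{bottom} and \eqref{squeeze}, this shows that for every $j$
\[
\log b-O(1)\leq x_jL_j\leq1.03\log b+O(1).
\]
For $j<r$ we have $L_j\leq L_{j+1}+\log R_j+2$ by \eqref{stepD}, so
\[
x_j\log R_j\geq x_jL_j-\tfrac12x_{j+1}L_{j+1}-O(1)\geq0.48\log b-O(1).
\]
The last assertion follows because $x_{r-t}\leq1.03\cdot2^{-t}$.
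\end{proof}

\begin{lemma}\label{lem:classtwo}
The subgroup $G'$ is central and has order $2^r$.
\end{lemma}
\begin{proof}
Since every $k_i$ equals $2$, each step of the chain is of type (ii) in Proposition~\ref{prop:step}. Thus $G_i=G/M_i$ for normal subgroups
\[
1=M_0<M_1<\dots<M_r=G',\qquad|M_i|=2^i.
\]
Since the scales decrease, every $\chi\in\Irr(G)$ whose kernel does not contain $M_{i+1}$ has $\chi(1)^2\geq R_i$.

Suppose that $G'$ is not central. Let $j$ be maximal with $[G',G]\not\leq M_j$, and put $Q=G/M_j$. Then $[Q',Q]$ has order $2$, so it is central and commutation is a bimultiplicative pairing $Q'\times Q\to[Q',Q]$. The two kernels $W=Q'\cap Z(Q)$ and $A=C_Q(Q')$ of this pairing have the same index $2^t$, in $Q'$ and $Q$ respectively, where $1\leq t\leq r$. Since $[[A,Q],A]=1$, the three subgroups lemma gives $A'\leq W$. So $Q/W$ has an abelian subgroup $A/W$ of index $2^t$, and its irreducible characters have degree at most $2^t$.

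The preimage of $W$ in $G$ has order $2^{r-t}$, so it does not contain $M_{r-t+1}$. Hence one of these characters, regarded as a character of $G$, is nontrivial on $M_{r-t+1}$. This gives $4^t\geq R_{r-t}\geq b^{2^t/3}$, which is false for $b>8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $J=|G'|=2^r$. Since $G'$ is central, we have the standard formula (compare~\cite{rusin} and~\cite[Section 3]{eberhard})
\[
Jp=\sum_{\gamma\in\widehat{G'}}\E_{g,g'\in G}\,\gamma([g,g'])=\sum_{\gamma\in\widehat{G'}}\frac1{|G:Z_\gamma|},
\]
where $Z_\gamma=\{g:\gamma([g,G])=1\}$. Each $G/Z_\gamma$ is an abelian $2$-group with a nondegenerate alternating form, so its order is a power of $4$. Thus
\[
Jp=1/n_1+\dots+1/n_J,
\]
where $1=n_1\leq\dots\leq n_J$ are powers of $4$.

Write $Ja=b+h$. Then $h\geq1$, because $x_r>1$. Put
\[
w_i=b+h-b(1/n_1+\dots+1/n_i),\qquad v_i=n_iw_i.
\]
We have $w_0=b+h$ and $w_J=(b+h)u_0>0$. The $v_i$ are positive integers, $v_1=h$, and $w_{i-1}/w_i=1+b/v_i$. Therefore
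\begin{equation}\label{product}
\frac1{u_0}=\prod_{i=1}^J\left(1+\frac b{v_i}\right).
\end{equation}
Observe also that if $v_i=v_{i+1}=1$ then $b+1=w_i/w_{i+1}=n_{i+1}/n_i$ is a power of $4$.

Suppose that $h=1$, so that $J=(b+1)/a$. Comparing \eqref{product} with \eqref{hyp}, we see that equality holds in \eqref{hyp} and that every $v_i$ equals $1$. Hence $b+1$ is a power of $4$, and $a=(b+1)/J$ is a power of $2$.

We now rule out $h\geq2$. By \eqref{ufacts}, Lemma~\ref{lem:shape} and the inequality $x_{r-t}>2^{-t}$,
\[
\frac h{b+h}=u_r\leq\frac1b+\sum_{t\geq1}2^{t+1}b^{-2^t/3}=O(b^{-2/3}),
\]
so $h=O(b^{1/3})$. Let $\nu$ be the number of $i$ with $v_i\geq2$. Then $\nu\geq1$, since $v_1=h$. For these $i$ we have $1+b/v_i\leq\frac23(b+1)$. As $(b+1)/a=J-(h-1)/a$, it follows from \eqref{hyp} and \eqref{product} that
\[
(3/2)^\nu\leq(b+1)^{(h-1)/a}\leq(b+1)^{Jh/b}.
\]
Thus $\nu=O(Jb^{-2/3}\log b)$. If $b+1$ is not a power of $4$, the observation above gives $\nu\geq J/2$, a contradiction. If $b+1$ is a power of $4$, then $J$ divides $b+1$, because $J$ is a power of $2$ and $J\leq b+h<2(b+1)$. So $J$ divides $h-1$, whence $J=O(b^{1/3})$ and $\nu<1$, again a contradiction.

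It remains to construct the extremal groups. Let $b+1=4^e$ and $a=(b+1)/2^r$, where $1\leq r\leq2e$. An extraspecial group of order $2^{2n+1}$ has commuting probability $\frac12(1+4^{-n})$. The direct product of such groups with $n=e,2e,\dots,2^{r-1}e$ has commuting probability
\begin{equation}\label{extremal}
2^{-r}\prod_{i=0}^{r-1}\left(1+(b+1)^{-2^i}\right)=\frac ab\left(1-(b+1)^{-2^r}\right),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Take $b_0$ to be an integer and apply the theorem to $b_0a/(b_0b)$. The gap is at least $\frac ab(b_0b+1)^{-b/a-1/(b_0a)}$. Now use the inequalities $b/a\leq2^{b/a}$, $(b_0b+1)^{1/(b_0a)}\leq2^{b/a}$ and $b_0b+1\leq2b_0b$.
\end{proof}

The same groups show that Theorem~\ref{thm:main} is optimal. Fix $m\geq1$, let $p\geq2^{-m}$ be the number \eqref{extremal} with $r=m$, and let $\eta(t)=1/(2bt)$. Suppose that $q$ is any fraction with denominator $d$ such that $0\leq p-q\leq\eta(d)$. Then $a/b-q\geq1/(bd)$, so $a/b-p\geq1/(2bd)$, and hence
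\[
d\geq(b+1)^{2^m-1}.
\]
For this $\eta$ we have $F^j(C2^m)=O_m(b^{2^j-1})$ for $j\leq m$. So as $b\to\infty$ the bound in Theorem~\ref{thm:main} is attained up to a factor depending only on $m$, and $m-1$ iterations do not suffice.

\section{Removing the error term}\label{sec:signed}

As in~\cite{hegarty} and~\cite{browning}, we count commuting pairs one pair of cosets at a time. The counts are governed by Gauss sums, which we evaluate by the usual squaring argument. Write $\mu_e$ for the group of $e$th roots of unity.

\begin{lemma}\label{lem:gauss}
Let $U$ be a nilpotent group. Suppose that $\psi:U\to\mu_e$ satisfies $\psi(uv)=\psi(u)\psi(v)\beta(u,v)$, where $\beta$ is bimultiplicative. Then $\theta=\E_{u\in U}\psi(u)$ is either $0$ or of the form $\zeta/\sqrt n$, where $\zeta$ is a root of unity and $n$ divides a power of $e$.
\end{lemma}
\begin{proof}
Since $\beta$ is trivial on pairs of elements of coprime order, $\theta$ is the product of the averages of $\psi$ over the Sylow subgroups. So we may assume that $U$ is an $\ell$-group, with $\ell$ prime. Then $\beta$ takes values of $\ell$-power order. So does $\psi$, since $\psi(u^j)=\psi(u)^j\beta(u,u)^{j(j-1)/2}$ and $\psi(1)=1$. If $\ell$ does not divide $e$ then $\theta=1$. Otherwise we may assume that $e$ is a power of $\ell$.

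Let $U_0=\{u:\beta(u,U)=1\}$. This is a subgroup on which $\psi$ is a homomorphism, and
\[
|\theta|^2=\E_{u,v\in U}\,\psi(uv)\overline{\psi(v)}=\E_{u\in U}\,\psi(u)1_{u\in U_0}.
\]
So either $\theta=0$ or $\theta\bar\theta=1/n$ with $n=|U:U_0|$. In the second case $\theta$ and $\bar\theta$ are integral away from $\ell$, and hence are units away from $\ell$. The field $\Q(\mu_e)$ has only one prime above $\ell$, so $n\theta^2=\theta/\bar\theta$ is a unit. All its conjugates have modulus $1$, so it is a root of unity by Kronecker's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
By Neumann's theorem~\cite{neumann}, in the form given in~\cite[Theorem 2.4]{eberhard}, $G$ has a normal subgroup $H$ of nilpotency class at most $2$ such that $|G:H|$ and $e=|H'|$ are $O_\eps(1)$. It suffices to obtain a representation of the required kind for the probability that random elements of two given cosets of $H$ commute. We may assume that the cosets are $gH$ and $g'H$ with $gg'=g'g$, as otherwise this probability is zero.

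For $y,z\in H$, the elements $gy$ and $g'z$ commute if and only if
\[
f(y,z)=y^{g'}z\,y^{-1}(z^g)^{-1}
\]
is trivial. The map $f:H\times H\to H$ is a pointwise product of homomorphisms and their inverses, and $H'$ is central in $H$. So $f(uv)=f(u)f(v)B(u,v)$ for a bimultiplicative map $B$ with values in $H'$. In particular $U=f^{-1}(H')$ is a subgroup of $H\times H$, and the probability in question is
\begin{equation}\label{cosetpair}
\frac1{e\,|H\times H:U|}\sum_{\gamma\in\widehat{H'}}\theta_\gamma,\qquad\theta_\gamma=\E_{u\in U}\gamma(f(u)).
\end{equation}

By Lemma~\ref{lem:gauss}, each nonzero $\theta_\gamma$ has the form $\zeta/\sqrt{n_0n_1^2}$, where $n_0$ is a squarefree divisor of $e$ and $n_1$ divides a power of $e$. Then $\alpha=n_0n_1\theta_\gamma=\zeta\sqrt{n_0}$ is an algebraic integer of $\Q(\mu_e)$ whose conjugates have modulus at most $\sqrt e$. There are only $O_e(1)$ such numbers. Let $\pi:\Q(\mu_e)\to\Q$ be the coefficient of $1$ in the integral basis consisting of the powers of a primitive $e$th root of unity. Then $\pi(\theta_\gamma)=\pi(\alpha)/(n_0n_1)$, and $\pi(\alpha)$ is an integer of size $O_e(1)$. The rational number \eqref{cosetpair} is fixed by $\pi$, so applying $\pi$ gives the required representation.

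To see that signs are needed, let $n\geq3$, let $V=\F_2^{n+1}$, and let $\Gamma$ be the space of matrices
\[
\gamma=\begin{pmatrix}cI_n&u\\v^T&c\end{pmatrix}\qquad(c\in\F_2,\ u,v\in\F_2^n).
\]
Define $\phi:V\times V\to\Gamma^*$ by $\phi(y,z)(\gamma)=y^T\gamma z$. Let $G$ be the set $V\times V\times\Gamma^*$ with multiplication
\[
(y,z,w)(y',z',w')=(y+y',\,z+z',\,w+w'+\phi(y,z')).
\]
The commutator of these two elements is $(0,0,\phi(y,z')+\phi(y',z))$, so by orthogonality $\Pr(G)=\E_{\gamma\in\Gamma}4^{-\operatorname{rank}\gamma}$.

Put $N=2^n$. If $c=0$ then the rank is $1_{u\neq0}+1_{v\neq0}$. If $c=1$ then the rank is $n$ when $u\cdot v=1$, which has probability $\frac12(1-1/N)$, and is $n+1$ otherwise. Hence
\[
\Pr(G)=\frac12\left(\frac{(1+3/N)^2}{16}+\frac{5-3/N}{8N^2}\right)=\frac1{32}\left(1+\frac6N+\frac{19}{N^2}-\frac6{N^3}\right)>\frac1{32}.
\]
The integer $32N^3\Pr(G)$ is congruent to $N-6$ modulo $N$, so it has at least $n-2$ nonzero binary digits. Thus $\Pr(G)$ is not a sum of fewer than $n-2$ powers of $2$. Since $G$ is a $2$-group and $n$ is arbitrary, this completes the proof.
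\end{proof}

\end{document}
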